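\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Noncanonical Phase-Space Noncommutative Black Holes\\
beyond the Harmonic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known temperature and entropy of the noncanonical phase-space noncommutative (NC)
Schwarzschild black hole (BH) come from applying the Feynman-Hibbs procedure to a
quadratic truncation of the minisuperspace potential. We carry out the procedure for the
complete potential, with bounds on the errors. We give a necessary and sufficient
condition for the potential well to exist, and derive the relation between mass and
temperature to all orders in the anharmonicity. For any admissible positive NC parameters
and a large conserved momentum we find
$T\simeq\omega^2(1+\sqrt{1-M/M_{\max}})/(24M)$, where $\omega$ is the frequency of the
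well. The Hawking mass dependence is thus the low-mass part of a branch that ends at a
maximal mass. For weak noncommutativity we obtain the sharp range of validity of
$T=1/(8\pi M)$, a new regime with $T\propto M^{-1/2}$ and $S\propto M^{3/2}$, and a
limiting partition function in closed form.
\end{abstract}

\section{Introduction}

We study the thermodynamics of a Schwarzschild BH in the NC model of Bastos, Bertolami,
Dias and Prata \cite{B1,B2,B3}, in units $\hbar=c=G=k_B=1$. The interior of the BH is
represented by the Kantowski-Sachs (KS) metric \cite{KS},
\begin{equation}
ds^2=-N^2dt^2+e^{k\beta}dr^2+e^{-k(\beta+\Omega)}ds^2_{S^2}~,\qquad k:=2\sqrt3~,
\end{equation}
which is the Schwarzschild solution when $N^{-2}=e^{k\beta}=2M/t-1$ and
$e^{-k(\beta+\Omega)}=t^2$. The deformation depends on constants
$\theta,\eta,\epsilon\ge0$, with $\theta\eta<1$ and $\eta+\epsilon>0$. Let
\begin{equation}
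s=\sqrt{1-\theta\eta}~,\qquad \vartheta=\frac{\theta}{1+s}~,\qquad
f=\frac{\epsilon s(1+s)^2}{2}~,\qquad \hat X=\hat\Omega+\vartheta\hat P_\beta~.
\end{equation}
The nonzero commutators of the scale factors and their momenta are \cite{B3}
\begin{gather}
[\hat\Omega,\hat\beta]=i\theta(1+\epsilon\theta\hat X)~,\qquad
[\hat P_\Omega,\hat P_\beta]=i\big(\eta+\epsilon(1+s)^2\hat X\big)~,\nonumber\\
[\hat\Omega,\hat P_\Omega]=[\hat\beta,\hat P_\beta]
=i\big(1+\epsilon\theta(1+s)\hat X\big)~.
\end{gather}
They are realized in terms of canonical variables, with $2\lambda\mu=1+s$, by
\begin{align}
\hat\Omega&=\lambda\hat\Omega_c-\frac{\theta}{2\lambda}\hat P_{\beta_c}
+\frac{\vartheta f}{\mu^2}\hat\Omega_c^2~,&
\hat\beta&=\lambda\hat\beta_c+\frac{\theta}{2\lambda}\hat P_{\Omega_c}~,\nonumber\\
\hat P_\beta&=\mu\hat P_{\beta_c}-\frac{\eta}{2\mu}\hat\Omega_c
-\frac{f}{\mu^2}\hat\Omega_c^2~,&
\hat P_\Omega&=\mu\hat P_{\Omega_c}+\frac{\eta}{2\mu}\hat\beta_c~.\label{map}
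\end{align}

The constraint $-\hat P_\Omega^2+\hat P_\beta^2-48e^{-k\hat\Omega}$ commutes with the
momentum $\mu\hat P_{\beta_c}+\eta\hat\Omega_c/(2\mu)$. The eigenfunctions of the latter,
with eigenvalue $a$, are $\phi_a(z)\exp[i\beta_c(a-\eta z/2)/\mu]$, where
$z=\Omega_c/\mu$. By Eqs.~(\ref{map}), $\hat P_\Omega$ acts on $\phi_a$ as $-i\,d/dz$,
while $\hat P_\beta$ and $\hat\Omega$ multiply it by
\begin{equation}
w(z)=a-\eta z-fz^2~,\qquad \Omega(z)=z+\vartheta fz^2-\vartheta a=sz-\vartheta w(z)~.
\end{equation}
The NC Wheeler-DeWitt equation is therefore
\begin{equation}\label{W}
-\tfrac12\phi_a''+W\phi_a=0~,\qquad W(z)=-\tfrac12w(z)^2+24e^{-k\Omega(z)}~.
\end{equation}
The potential $V=2W$ printed in Refs.~\cite{B1,B2} has the opposite sign for $fz^2$ in
$w$. The sign above is the one that follows from Eqs.~(\ref{map}).

In Refs.~\cite{B1,B2} this term is dropped, and what remains of $W$ is replaced by an
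oscillator of frequency $\omega$. The Feynman-Hibbs (FH) procedure \cite{FH}, applied to
BHs in Refs.~\cite{OST,LD,B4}, then gives for large $M$
\begin{equation}\label{old}
T\simeq\frac{\omega^2}{12M}~,\qquad S\simeq\frac{6M^2}{\omega^2}-\ln\frac{12M}{\omega}~.
\end{equation}
The Hawking values correspond to $\omega^2=3/(2\pi)$, and are reported in
Refs.~\cite{B1,B2} for one numerical choice of the parameters. Later work on the case
$\epsilon=0$ also expands the potential to second order \cite{CMS1}. Ref.~\cite{DLS} adds
a quartic term in a different, supersymmetric, model, and Ref.~\cite{CMS2} uses a
deformed area oscillator in place of the KS equation.

Truncation is a serious matter here, because the FH procedure averages the potential over
a width of order $T^{-1/2}$, which grows with $M$. In what follows we keep the whole of
Eq.~(\ref{W}). We determine when Eqs.~(\ref{old}) hold and what replaces them when they
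do not. To our knowledge this has not been done before, even for $\epsilon=0$.

\section{The minimum of the potential}

Let us introduce
\begin{equation}
g(z)=-w'=\eta+2fz~,\qquad J(z)=\Omega'=1+2\vartheta fz=s+\vartheta g~,
\end{equation}
which are the values of $-i[\hat P_\Omega,\hat P_\beta]$ and
$-i[\hat\Omega,\hat P_\Omega]$. We work in the region $g>0$, where both have the same
sign as in the canonical model. This region contains every $z>0$, and is the whole line
if $\epsilon=0$. The derivative $W'=wg-24kJe^{-k\Omega}$ is negative near both of its
ends, and vanishes precisely when $w>0$ and
\begin{equation}\label{crit}
\ln w-k\vartheta w=\ln\frac{24kJ}{g}-ksz~.
\end{equation}
The right-hand side decreases from $+\infty$ to $-\infty$, with derivative $-K$, where
$K=ks+2fs/(gJ)$. Hence each $w>0$ fixes one $z$, and with it one eigenvalue
$a=w+\eta z+fz^2$. This parametrizes all the critical points. Differentiation gives, at
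such a point,
\begin{equation}
W''=wg\Lambda~,\qquad \frac{da}{dw}=\frac{\Lambda}{K}~,\qquad
\Lambda:=K-g\Big(\frac1w-k\vartheta\Big)~.
\end{equation}
For $k\vartheta w<1$, $z$ decreases with $w$, so $\Lambda$ increases strictly, from
$-\infty$ to positive values. For $k\vartheta w\ge1$ we have $\Lambda\ge K>0$. Thus
$\Lambda$ has exactly one zero, $w_c$. As $w\to0$, $z$ and $a$ tend to $+\infty$. For
large $w$ we have $\Lambda\ge K/2$, while $gK=s(kg+2f/J)$ is bounded away from zero, so
$a$ and $W''$ both tend to $+\infty$.

We conclude that \emph{$W$ has a minimum in $g>0$ if and only if $a>a_c:=a(w_c)$. The
minimum $z_0$ is then unique, and $\omega^2=W''(z_0)$ takes every positive value as $a$
ranges over $(a_c,\infty)$.} In particular, the Hawking value of $\omega$ is attained for
every choice of the NC parameters. The condition $\eta\ne0$ stated in
Refs.~\cite{B1,B2} is not needed when $\epsilon>0$.

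From now on $a>a_c$, and the subscript $0$ denotes values at $z_0$. We define
\begin{equation}
G_0=24e^{-k\Omega_0}=\frac{w_0g_0}{kJ_0}~,\quad
\alpha=\frac{f}{kJ_0g_0}~,\quad
\gamma=\frac{g_0}{kJ_0w_0}~,\quad
\chi=\frac{\vartheta g_0}{J_0}\,\alpha\le\alpha~.
\end{equation}
In the variable $y=kJ_0(z-z_0)$ the potential reads, exactly,
\begin{equation}
\frac{W-W_0}{G_0}=\mathcal P(y)+e^{-y-\chi y^2}-1~,\qquad
\mathcal P=\frac{1-\rho^2}{2\gamma}~,\qquad
\rho=\frac{w}{w_0}=1-\gamma y-\alpha\gamma y^2~,
\end{equation}
so that
\begin{equation}\label{omega}
\omega^2=12J_0^2G_0(1+2\alpha-2\chi-\gamma)~,\qquad 12J_0^2G_0\gamma=g_0^2~.
\end{equation}

\section{Thermodynamics of the NCBH}

Let $\tau=1/T$. The FH partition function \cite{FH} is the classical one for the
potential averaged over a Gaussian of variance $\tau/12$:
\begin{equation}\label{FH}
Z=\int\frac{dz}{\sqrt{2\pi\tau}}\,e^{-\tau[W_\tau(z)-W_0]}~,\qquad
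W_\tau(z)=\sqrt{\frac{6}{\pi\tau}}\int_{\mathbb R}W(z+z')\,e^{-6z'^2/\tau}dz'~.
\end{equation}
As in Refs.~\cite{B1,B2}, energies are measured from $W_0$, and
$M=-\partial_\tau\ln Z$, $S=\ln Z+\tau M$. For an oscillator,
$W_\tau=W+\tau W''/24$ and one gets Eqs.~(\ref{old}).

Since $W$ is unbounded below, the first integral has to be restricted to the well. We
take it over the set where $g>0$ and $w>0$, which contains the minimum and the top of the
barrier. This is the interval
\begin{equation}
I=\{-1/(2\alpha)<y<L\}~,\qquad \gamma L+\alpha\gamma L^2=1~,\quad L>0~,
\end{equation}
whose left end is $-\infty$ if $\alpha=0$.

Set $x=J_0^2\tau/2$ and $\nu=G_0\tau$. The variance in $y$ is $2x$, and the average
involves only a quartic polynomial and a Gaussian. For $U:=(W_\tau-W_0)/G_0$ we find
\begin{gather}
U=\mathcal P+2\alpha x\rho-\gamma x(1+2\alpha y)^2-6\alpha^2\gamma x^2+G-1~,\label{U}\\
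G=\frac{1}{\sqrt D}\exp\frac{x-y-\chi y^2}{D}~,\qquad D=1+4\chi x~.\nonumber
\end{gather}
With primes now denoting $\partial_y$, we have $\partial_xU=U''$ and
\begin{equation}
U'=p-\kappa G~,\qquad p=(1+2\alpha y)\tilde\rho~,\qquad
\tilde\rho=\rho-6\alpha\gamma x~,\qquad \kappa=\frac{1+2\chi y}{D}~.
\end{equation}
Hence, for all values of the parameters,
\begin{equation}\label{exact}
Z=\frac{1}{\sqrt{48\pi x}}\int_Ie^{-\nu U}dy~,\qquad
M=\frac T2+G_0\,\langle U+xU''\rangle~,
\end{equation}
where the brackets denote the mean on $I$ with weight $e^{-\nu U}$.

\subsection*{The minimal temperature}

Where $\tilde\rho\le0$ we have $U'<0$. On the rest of $I$, $U'$ has the sign of
$\ell=\ln[p/(\kappa G)]$, which tends to $-\infty$ at both ends and satisfies
\begin{equation}\label{ell}
\ell'=\frac{2(\alpha-\chi)}{(1+2\alpha y)(1+2\chi y)}+\kappa
-\frac{\gamma(1+2\alpha y)}{\tilde\rho}~.
\end{equation}
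The ratio $\ell'/(1+2\alpha y)$ is strictly decreasing, so $\ell$ has a single maximum.
Thus $U$ has a local minimum in $I$, necessarily unique, if and only if $\max\ell>0$.
Moreover, $U'$ solves the heat equation and is negative at the ends of $I$. By the
maximum principle, once $U'\le0$ on $I$ this stays true for larger $x$. The well
therefore exists exactly in an interval $\tau<\tau_c$.

To bound $\tau_c$, note that at the maximum of $\ell$ Eq.~(\ref{ell}) gives
$\tilde\rho\le\gamma(1+2\alpha y)/\kappa$. So a well requires
$G<\gamma(1+2\alpha y)^2/\kappa^2$ at that point. The left side decreases with $y$ and
the right side does not, whence
\begin{equation}\label{nec0}
G(L)<\gamma(1+2\alpha L)^2/\kappa(L)^2~.
\end{equation}
Let $z_L$ be the largest zero of $w$, $\Delta=\eta^2+4fa$ and
$J_L=s+\vartheta\sqrt\Delta$. Then Eq.~(\ref{nec0}) reads
\begin{equation}\label{nec}
\frac{J_L^2\tau}{2D}<ksz_L+\ln\frac{\Delta D^{5/2}}{288J_L^2}~,\qquad
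D=1+\frac{\vartheta f\tau}{\sqrt3}~.
\end{equation}
This bounds $\tau$ when $f=0$. When $f>0$, the requirement that $\tilde\rho$ be positive
somewhere gives $\tau<\Delta/f^2$. Hence \emph{$\tau_c$ is always finite}, and at fixed
parameters the well cannot give $T\propto1/M$ for arbitrarily large $M$.

Consider the reference values of Refs.~\cite{B1,B2}, namely $\theta=0.1$, $\eta=0.487$,
$\epsilon=0.3$ and $a=18.89$. Substitution gives $f\approx0.571$, $\Delta\approx43.4$,
$z_L\approx5.34$ and $J_L\approx1.309$. At $\tau=30$ the left side of Eq.~(\ref{nec}) is
about $17.1$ and the right side about $16.6$. The well is thus already absent at the
Hawking temperature of a BH with $M\approx1.2$. We shall see that other values of the
parameters do allow a long Hawking regime.

\subsection*{Temperature and entropy}

We now evaluate Eqs.~(\ref{exact}). Fix $u_0$ with $4/5\le u_0<1$, and assume
\begin{equation}\label{hyp}
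\alpha\le1~,\qquad \sigma:=\chi L\le\sigma_1~,\qquad x_1\le x\le u_0L~,\qquad \nu x\ge1~,
\end{equation}
with $\sigma_1$ small enough and $x_1$ large enough. These conditions are verified in the
next section. In the present one, $\sigma_1$, $x_1$, the positive constants $c,C$ and
those implied by $O(\cdot)$ depend only on $u_0$. We write $A\asymp B$ for
$c\le A/B\le C$, and set $u_1=(1+u_0)/2$ and $\delta=\sigma+(\ln x)/x$.

We first locate the minimum of $U$. The definition of $L$ gives
$\alpha\gamma\le L^{-2}$ and, on $I$,
\begin{equation}\label{basic}
0<\gamma(1+2\alpha y)\le 2/L~,\qquad
\gamma(1+2\alpha y)^2+4\alpha\rho=\gamma+4\alpha~,\qquad 0<\kappa\le2~.
\end{equation}
For $y\ge0$ we also have $\kappa=1+O(\sigma)$ and, by concavity, $\rho\ge1-y/L$. So
$\tilde\rho=\rho+O(1/L)\ge c$ on $[0,u_1L]$, and Eq.~(\ref{ell}) gives
$\ell'=1+O(\delta)$ on $[x/2,u_1L]$. At $y=x$ the exponent in $G$ is $O(\sigma x)$ and
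$c\le p\le1+2x$, so $\ell(x)=O(\delta x)$. The minimum is therefore at
$y_m=x[1+O(\delta)]$.

Denote values at $y_m$ by the subscript $m$. Then
$p_m=\kappa_mG_m\asymp1+2\alpha x$ and $U''_m=p_m\ell'_m$. All terms of Eq.~(\ref{U})
but the first are $O(p_m)$ at $y_m$, whereas
$\mathcal P(x)=(x+\alpha x^2)(1+\rho(x))/2\asymp xp_m$. Since
$\mathcal P'=(1+2\alpha y)\rho$, we obtain
\begin{equation}\label{Um}
U_m=\mathcal P(x)[1+O(\delta)]~,\qquad U_m''=\mathcal P'(x)[1+O(\delta)]~.
\end{equation}

Next we bound $U$ on the whole of $I$. We have $p'=2\alpha\tilde\rho-\gamma(1+2\alpha y)^2$
and $p''=-6\alpha\gamma(1+2\alpha y)$. By Eqs.~(\ref{basic}),
\begin{equation}\label{pder}
|p'|+|p''|+|p'''|\le C(\alpha+\gamma)\le Cp_m/x\qquad\mbox{on }I~.
\end{equation}
With $h=y-y_m$, it follows that
\begin{equation}\label{Phi}
\Phi(h):=\frac{U-U_m}{p_m}=h+\frac{G/G_m-1}{\kappa_m}+O\Big(\frac{h^2}{x}\Big)~,\qquad
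\frac{G}{G_m}=e^{-\kappa_mh-\chi h^2/D}~.
\end{equation}
We take a large constant $h_1$, fixed before $x_1$, and distinguish three regions.
\begin{itemize}
\item[(i)] For $|h|\le h_1$ we use $\chi\le1/x$ to get
$\Phi=(e^{-\kappa_mh}-1+\kappa_mh)/\kappa_m+O(h^2/x)\asymp h^2$. Here $\Phi'''$ is
bounded.
\item[(ii)] For $h\le-h_1$, the exponent in Eq.~(\ref{Phi}) equals
$|h|[1+\chi(y+y_m)]/D$. This is at least $|h|/3$, because $\chi y>-1/2$ on $I$. So
$\Phi\asymp G/G_m\ge e^{|h|/3}$.
\item[(iii)] For $h\ge h_1$ and $y\le u_1L$, we have $p\ge cp_m$ and
$\kappa G\le Cp_me^{-h/2}$. Thus $\Phi'\ge c$ and $\Phi\ge ch$, which gives $\Phi\ge cL$
at $y=u_1L$. Beyond that point, $U=-\tilde\rho^2/(2\gamma)+G+\mbox{const}$ can fall by at
most $18\alpha^2\gamma x^2+G_m=O(p_m)$, since $\tilde\rho$ decreases and stays above
$-6\alpha\gamma x$. So $\Phi\ge ch$ up to $y=L$.
\end{itemize}
Altogether $\Phi\ge c\min(h^2,|h|)$ on $I$. Also, $\Phi\le Ch$ for $0\le h\le cx$ by
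Eq.~(\ref{Phi}).

Let $n=\nu p_m$, so that $nx\ge c$. The bounds just obtained, and the inequality
$n\Phi/2\le e^{n\Phi/2}$, yield
\begin{equation}\label{N}
\mathcal N(n):=\int_Ie^{-n\Phi}dy\asymp\frac{1}{\sqrt n}+\frac1n~,\qquad
0\le\langle\Phi\rangle\le\frac2n\,\frac{\mathcal N(n/2)}{\mathcal N(n)}\le\frac Cn~.
\end{equation}
In particular $\langle U\rangle=U_m+O(1/\nu)$.

It remains to find $\langle U''\rangle$. The ends of $I$ lie at $|h|\ge cx$, where the
normalized weight is at most $Cne^{-cnx}\le C/x$. Since $\kappa'=2\chi/D=O(1/x)$, an
integration by parts gives
\begin{equation}\label{ibp}
|\langle U'\rangle|+|\langle\kappa U'\rangle|\le\frac{C}{\nu x}~.
\end{equation}
In each of the three regions $\Phi'=\Phi''(0)h+O(\Phi)$, and $\Phi''(0)=1+O(\delta)$.
Taking the mean, we get $\langle h\rangle=O(1/n)$. Now consider
\begin{equation}
Q:=U''+\kappa U'=p'+\kappa p-\kappa'G~.
\end{equation}
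By Eq.~(\ref{pder}) and the bound $\chi|h|\le1$, the first two derivatives of
$p'+\kappa p$ are $O(p_m/x)$ on $I$. This function thus differs from its tangent line at
$y_m$ by at most $C(p_m/x)\min(h^2,|h|)$. By (i)--(iii), $G$ differs from its tangent
line by $O(p_m\Phi)$. Therefore $Q=U_m''+Q_m'h+O(p_m\Phi/x)$, with $Q'_m=O(p_m/x)$.
Taking the mean and using Eqs.~(\ref{N}) and (\ref{ibp}), we find
$\langle U''\rangle=U''_m+O(1/(\nu x))$.

Inserting these estimates in Eqs.~(\ref{exact}), and noting that
$\Sigma:=\nu xU_m''\asymp nx$, we arrive at
\begin{equation}\label{MS}
M=G_0(U_m+xU_m'')+O(T)~,\qquad
S=\Sigma-\frac12\ln\Sigma+\frac12\ln\Big(1+\frac x\Sigma\Big)+O(1)~.
\end{equation}
The same argument applies to any fixed subinterval of $I$ whose ends are at a distance at
least $cx$ from $y_m$, so the precise cutoff affects only the error terms.

By Eqs.~(\ref{Um}), the mass is $G_0\,d[x\mathcal P(x)]/dx$ up to a relative error
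$O(\delta+1/(\nu x))$. With Eq.~(\ref{omega}) this gives our main result.
\emph{Uniformly under the conditions (\ref{hyp}), and with $x=J_0^2/(2T)$,}
\begin{align}
\frac{12MT}{\omega^2}&=
\frac{1+\frac34(2\alpha-\gamma)x-2\alpha\gamma x^2-\frac54\alpha^2\gamma x^3}{1+2\alpha}
\Big[1+O\Big(\delta+\frac1{\nu x}\Big)\Big]~,\label{main}\\
\Sigma&=\frac{\omega^2}{24T^2}\,
\frac{(1+2\alpha x)(1-\gamma x-\alpha\gamma x^2)}{1+2\alpha}\,[1+O(\delta)]~.\label{Sigma}
\end{align}
These polynomials are not truncated series, and $\alpha x$ and $\gamma x$ need not be
small. When both are small, the leading terms of Eqs.~(\ref{old}) are recovered.

\subsection*{The maximal mass}

Suppose that $\sigma\to0$, $L\to\infty$ and $G_0L^2/J_0^2\to\infty$, so that the errors
vanish for $x\asymp L$. The well exists for $x\le u_0L$, with any $u_0<1$. At $x=uL$ with
$u>1$, $G(L)$ grows exponentially with $L$ and violates Eq.~(\ref{nec0}), whose right
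side is bounded. Thus $\tau_c\simeq2L/J_0^2$, where $\simeq$ means that the ratio tends
to one.

In terms of $u=x/L$ and $\zeta=\alpha\gamma L^2\in[0,1)$, Eq.~(\ref{main}) becomes
\begin{equation}\label{mu}
\frac{2M}{w_0^2}\simeq(1-\zeta)^2(4u-3u^2)+2\zeta(1-\zeta)(2u+3u^2-4u^3)
+\zeta^2(6u^2-5u^4)~.
\end{equation}
This is a convex combination of three polynomials. Each one increases on $(0,2/3)$,
decreases for $u>\sqrt{3/5}$, is at least $4/3$ at $u=2/3$, and does not exceed $9/5$ on
$(0,1)$. So, as the BH is cooled, its mass passes through a maximum before the well
disappears. The largest mass in the range (\ref{hyp}) satisfies
\begin{equation}\label{Mmax}
\frac23-o(1)\le\frac{M_{\max}}{w_0^2}\le\frac{9}{10}+o(1)~,
\end{equation}
and the two ends are attained as $\zeta\to0$ and $\zeta\to1$.

\section{Comparison with the Hawking quantities}

\subsection*{Arbitrary NC parameters}

Fix any $\theta,\epsilon>0$ and $\eta\ge0$ with $\theta\eta<1$, and let $a\to\infty$.
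Constants may now depend on these three parameters. We have $w_0\to\infty$, and
Eq.~(\ref{crit}) gives $sz_0=\vartheta w_0+O(\ln w_0)$. Hence $g_0$, $J_0$, $G_0$,
$1/\gamma$ and $L$ are all of order $w_0$, while $\alpha\asymp w_0^{-2}$ and
$\sigma,\zeta=O(1/w_0)$. Furthermore, $a\simeq fz_0^2\simeq\epsilon\theta^2w_0^2/(2s)$
and $\omega\asymp a^{3/4}$.

Since $\nu x\simeq\omega^2\tau^2/24$ and $x/\nu\asymp w_0$, the conditions (\ref{hyp})
hold, with vanishing errors, whenever $\omega\tau\to\infty$ and $u\le u_0$.
Eq.~(\ref{mu}) reduces to $M\simeq w_0^2(4u-3u^2)/2$. On the branch $u\le2/3$ its
solution is $u=\frac23(1-q)+o(1)$, where $q=\sqrt{1-M/M_{\max}}$. Eqs.~(\ref{main}) and
(\ref{Sigma}) then give, \emph{for $\omega\ll M\le M_{\max}$,}
\begin{equation}\label{univ}
T\simeq\frac{\omega^2}{24M}\,(1+q)~,\qquad
\Sigma\simeq\frac{8M^2}{\omega^2}\,\frac{1+2q}{(1+q)^2}~,\qquad
M_{\max}\simeq\frac{4a\sqrt{1-\theta\eta}}{3\epsilon\theta^2}~.
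\end{equation}
The entropy is $\Sigma$ plus the logarithms in Eq.~(\ref{MS}). This establishes the
Hawking mass dependence of the temperature for the complete potential in the range
$a^{3/4}\ll M\ll a$, and continues it up to the turning point. There the temperature is
one half of the harmonic value, and the entropy is $4/3$ of it.

In the canonical model of Ref.~\cite{B4} we have $\epsilon=\alpha=\chi=0$, $J_0=1$,
$w_0\simeq sa$ and $L=kw_0/\eta$. The same expressions for $T$ and $\Sigma$ hold as
$a\to\infty$, provided $\tau\gg1$, that is, $M\gg\omega^2$. In this case
$M_{\max}\simeq\frac23s^2a^2$.

\subsection*{Weak noncommutativity}

Let us now require the Hawking coefficient as well. We take $\theta\le1$, let
$\eta+\epsilon\to0$, and choose any $a$ for which $\omega^2=3/(2\pi)$. Then $s\to1$ and
$f\asymp\epsilon$. By Eq.~(\ref{omega}),
\begin{equation}\label{G0}
G_0=\frac{\omega^2+g_0^2}{12J_0^2(1+2\alpha-2\chi)}\le\frac{\omega^2+g_0^2}{12J_0^2}~.
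\end{equation}
If $z_0\le1$, then $g_0\le\eta+2f$. If $z_0>1$, then $\alpha<1$ and $1\le J_0\le1+g_0$,
so $G_0\ge c$, $\Omega_0\le C$ and $w_0\le C(g_0+1/g_0)$. In the latter case
\begin{equation}\label{g0}
g_0=\eta+\frac{2f}{s}(\Omega_0+\vartheta w_0)
\le\eta+C\epsilon\Big(1+g_0+\frac{\theta}{g_0}\Big)~.
\end{equation}
In both cases $g_0=O(\eta+\epsilon+\sqrt{\theta\epsilon})$. Hence $J_0\to1$ and
$G_0\le1/(8\pi)+o(1)<24e^{-k}$. This forces $\Omega_0>1$ and $z_0>1$, so it is the second
case that occurs. Thus $G_0\asymp1$ and $w_0\asymp1/g_0$. The equality in Eq.~(\ref{g0})
now also bounds $g_0$ from below, and we obtain
\begin{equation}
g_0\asymp\eta+\epsilon+\sqrt{\theta\epsilon}~,\qquad
\alpha\asymp\epsilon/g_0~,\qquad \gamma\asymp g_0^2~.
\end{equation}
It follows that $L\to\infty$. From $\alpha\gamma L^2\le1$ we get
$\sigma^2\le C\theta^2\alpha\le Cg_0\to0$. Since $\nu\asymp x\simeq\tau/2$, the
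conditions (\ref{hyp}) hold from a fixed value of $\tau$ up to $x=u_0L$. By
Eq.~(\ref{Mmax}), $M_{\max}\asymp g_0^{-2}$. There are three consequences.

First, Eq.~(\ref{main}) shows that \emph{$T\simeq1/(8\pi M)$ and $S\simeq4\pi M^2$ for}
\begin{equation}\label{window}
1\ll M\ll M_H:=\frac{1}{\max(\alpha,\gamma)}\asymp
\min\Big(\frac{g_0}{\epsilon},\frac{1}{g_0^2}\Big)~.
\end{equation}
This range is sharp. Indeed, $L>M_H/2$, and $|2\alpha-\gamma|M_H$ and $\alpha\gamma M_H^2$
cannot both be small. So the polynomial in Eq.~(\ref{main}) varies by an amount of order
one on the scale $x\asymp M_H$. Notice that $M_H\to\infty$ if and only if
$\epsilon\ll\eta+\theta$. A long Hawking regime is therefore possible with $\eta=0$, but
there is none when the three parameters are small and comparable.

Second, if $\gamma\ll\alpha$, that is $g_0^3\ll\epsilon$, there is a range
$1/\alpha\ll x\ll L$. In it $M\simeq3G_0\alpha x^2$ and $\Sigma\simeq2\nu\alpha x^2$, so
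that
\begin{equation}
T\simeq\frac14\sqrt{\frac{fw_0}{M}}~,\qquad
S\simeq\frac{8M^{3/2}}{3\sqrt{fw_0}}~,\qquad M_H\ll M\ll M_{\max}~.
\end{equation}
This regime has no canonical counterpart. It is produced by the term $fz^2$ that was
dropped in Refs.~\cite{B1,B2}.

Third, when $\epsilon\ll\eta+\theta$ the limit of $Z$ at fixed $T$ can be found in closed
form. We then have $\alpha,\gamma,\chi\to0$ and $U\to y+e^{x-y}-1$, which is a Toda
potential. It is known from the Toda lattice that this potential keeps its form under
Gaussian averaging \cite{CSTV}, and that its classical partition function is a Gamma
function \cite{Toda}.

To pass to the limit, note that $U=\mathcal P+G-1+O(\alpha+\gamma)$ on $I$, by
Eqs.~(\ref{U}) and (\ref{basic}). For $y\ge0$ we have $\mathcal P\ge y/2$. For $y<0$ we
have $|\mathcal P|\le|y|+y^2$ and $G\ge ce^{|y|/3}$. Thus $U\ge c|y|-C$ and
$|U''|\le C(1+|U|)$, with constants depending on $T$, and dominated convergence applies
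to both of Eqs.~(\ref{exact}). In the limit $\nu=1/(8\pi T)$ and $x=4\pi\nu$. The
substitution $v=\nu e^{x-y}$ gives, for every $T>0$,
\begin{equation}\label{gamma}
Z=\frac{\Gamma(\nu)\,e^{\nu-4\pi\nu^2}}{8\sqrt3\,\pi\,\nu^{\nu+1/2}}~,\qquad
M=\nu+\frac{1}{8\pi}\Big[\ln\nu-\frac{\Gamma'(\nu)}{\Gamma(\nu)}+\frac1{2\nu}\Big]~.
\end{equation}
For large $\nu$, Stirling's series gives
$M=\nu+1/(8\pi\nu)+1/(96\pi\nu^2)+O(\nu^{-4})$, and so
\begin{align}
T&=\frac{1}{8\pi M}\Big[1+\frac{1}{8\pi M^2}+\frac{1}{96\pi M^3}+O(M^{-4})\Big]~,\\
S&=4\pi M^2-\frac12\ln(96\pi M^2)+\frac{1}{12M}+\frac{1}{16\pi M^2}+O(M^{-3})~.
\end{align}
The first two terms of $S$ agree with Ref.~\cite{B2}. The term $1/(12M)$ is anharmonic,
and is larger than the terms of order $M^{-2}$ neglected there. All further terms follow
from Eqs.~(\ref{gamma}).

\section{Conclusions}

We have derived the FH temperature and entropy of the noncanonical NCBH from its complete
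potential. The harmonic formulas of Refs.~\cite{B1,B2} are a limiting case of
Eqs.~(\ref{MS})--(\ref{Sigma}). They do not apply to large masses at the reference values
used there, but a long range with $T\propto1/M$ exists for any admissible positive NC
parameters once $a$ is large. It is followed by a turning point at a maximal mass,
Eqs.~(\ref{univ}). For weak noncommutativity, the Hawking temperature itself is obtained
in the sharp range (\ref{window}), beyond which the noncanonical term can change the law
to $T\propto M^{-1/2}$.

The scope of these results should be kept in mind. The existence criterion, the
finiteness of $\tau_c$ and Eqs.~(\ref{exact}) hold for all parameters. The asymptotic
formulas require the conditions (\ref{hyp}), which exclude the immediate neighbourhood of
$\tau_c$. Finally, as in the earlier work, the FH prescription is taken as the definition
of the thermodynamics. It is not a quantum trace, although for confining potentials it
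bounds one from below \cite{FH,FK}. A convergent trace has nonnegative heat capacity and
so cannot give $T\propto1/M$, a familiar obstruction for BHs \cite{Haw}.

\end{document}
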